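\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand\bE{{\mathbb E}}
\newcommand\bP{{\mathbb P}}
\newcommand\bR{{\mathbb R}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cA{{\mathcal A}}
\newcommand\cC{{\mathcal C}}
\newcommand\cF{{\mathcal F}}
\newcommand\cL{{\mathcal L}}
\newcommand\cO{{\mathcal O}}
\newcommand\cP{{\mathcal P}}
\newcommand\cY{{\mathcal Y}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\ve{\varepsilon}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\hX{\widehat X}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\var}{var}
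\DeclareMathOperator{\dist}{dist}

\title[Random walk in a chaotic environment]{Random walk in a chaotic environment beyond the perturbative regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove a quenched invariance principle, in every dimension, for a random walk whose transition probabilities may depend strongly on a deterministically evolving environment. The site dynamics can be piecewise expanding, Anosov, or polynomially mixing. The result follows from a theorem valid for all functions of an i.i.d.\ space-time field that admit local approximations at a sufficiently high polynomial rate. Only one step of the walk needs to have probability bounded below.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

A random walk in a rapidly mixing dynamical environment is expected to satisfy the CLT for almost every realization of the environment (the \emph{quenched} CLT). This is known for environments independent in time \cite{RS,JR} and for several Markovian models with weak interaction \cite{BaZ,DKL,BDS}. Dolgopyat and Liverani \cite{DL1} proved it for a deterministic environment, in which each site evolves by a piecewise expanding interval map, provided the transition probabilities are $\cC^1$ close to constants. They left open three cases: transition probabilities far from constant, Anosov site maps, and site maps with weaker ergodic properties.

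In \cite{DL2} the same authors removed the smallness condition when the sites are independent finite Markov chains (or, as they indicate, Gibbs processes) and the walk reads only the current symbol. Averaged (\emph{annealed}) CLTs hold under mixing conditions that are uniform in the past \cite{RV,BV}. Less is known without such uniformity. There is a general law of large numbers in dimension one \cite{BHT}, and a CLT on the one-dimensional contact process \cite{MV}. Allasia, Baldasso, Blondel and Teixeira \cite{ABBT} prove an annealed CLT in every dimension for environments that contain points at which the past and future cones decouple exactly.

Here we treat the three open cases together and obtain the quenched CLT in functional form (Corollary \ref{cor:main}). The transition probabilities need only be H\"older, with one of them bounded below. We deduce this from Theorem \ref{thm:main}, which applies to any environment that is a function of an i.i.d.\ space-time field and can be approximated in $L^1$, with error $\cO(r^{-\beta})$, $\beta>8(d+1)$, by functions of range $r$. That theorem does not assume independence of the sites, a Markov property, uniform mixing or decoupling points. For example, it covers the whole supercritical phase of the contact process in every dimension. We do not claim that the threshold $8(d+1)$ is optimal; the annealed theorem of \cite{ABBT}, where it applies, needs less decay. Note also that \cite{DL2} does not assume a step with probability bounded below.

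The main point of the proof is that the range $r$ approximation, seen from the particle, forgets \emph{every} initial condition in time $\cO(r)$. As in Comets and Zeitouni \cite{CZ}, we use steps that ignore the environment. Exact decoupling would take about $r$ such steps, at an exponential cost. We show that a bounded number suffices, because no path can meet many points where long range dependence matters. This is a greedy lattice animal estimate in the spirit of \cite{CGGK,Ma}; bounds uniform over paths are also central in \cite{BHT,ABBT}. The passage to the quenched statement through two walks follows Bolthausen and Sznitman \cite{BS} and Berger and Zeitouni \cite{BeZ}. We count the encounters of the two walks by a convexity argument, in place of the excursion analysis of \cite{DKL,DL1}.

Section \ref{sec:model} describes the model, states the results and reduces the main theorem to a variance bound (Lemma \ref{lem:var}). Section \ref{sec:env} proves the mixing estimate and represents the deterministic environments by independent variables. Section \ref{sec:annealed} treats the annealed invariance principle. In Section \ref{sec:quenched} the variance bound is derived from an estimate on close encounters (Lemma \ref{lem:enc}), which is established in Section \ref{sec:two}.

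\begin{conv}
The letters $C,c$ stand for positive constants that depend only on the model and may change from line to line. Further dependence is shown by subscripts. We write $|\cdot|$ for the maximum norm and $\|\cdot\|$ for the total variation distance, normalized to be at most $1$. The ranges $r,s$ are always powers of $2$.
\end{conv}

\section{Model and Results}\label{sec:model}

Fix an integer $C_0\ge1$ and let $\Lambda=\{z\in\bZ^d:|z|\le C_0\}$. An environment is a family $\omega=(\omega_{x,n})$ of probability vectors on $\Lambda$, indexed by space and time. The walk starts at $X_0=0$, and its increments $\Delta_n=X_{n+1}-X_n$ satisfy
\[
P_\omega(\Delta_n=z\mid X_0,\dots,X_n)=\omega_{X_n,n}(z).
\]
We write $E_\omega$ for the corresponding expectation, and $\bP,\bE$ when the environment is averaged as well.

In the deterministic model, $I$ is a bounded separable metric space and $T:I\to I$ is a measurable map preserving a probability measure $\mu_0$. The initial condition $\theta\in I^{\bZ^d}$ has law $\mu^e=\otimes_{\bZ^d}\mu_0$, and
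\begin{equation}\label{eq:det}
\omega_{x,n}(z)=\pi_z\big((T^n\theta_{x+q})_{q\in\Lambda}\big),\qquad n\ge0,
\end{equation}
where the functions $\pi_z:I^\Lambda\to[0,1]$ sum to one.

\begin{ass}[\em Site Dynamics]\label{ass:dyn}
One of the following holds.
\begin{itemize}
\item[(E)] $I=[0,1]$ and $T$ is topologically mixing, with finitely many branches, each $\cC^2$ up to its endpoints. Moreover $|T'|\ge\lambda>1$, and $\mu_0$ is the absolutely continuous invariant measure.
\item[(Y)] $(I,T,\mu_0)$ is modelled by an aperiodic Young tower whose return time satisfies $m(R>n)\le Cn^{-p-1}$ for some $p>8(d+1)$.
\end{itemize}
\end{ass}

We use the towers of \cite{Y1,Y2} in the following symbolic form. Let $\cA$ be countable, let $\sigma$ denote the shift, and let $m$ be a $\sigma$-invariant probability on $\cA^\bZ$. The conditional probability $G(y)=m(y_0\mid y_1,y_2,\dots)$ is positive and, for some $\vartheta\in(0,1)$ and all $j\ge0$,
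\begin{equation}\label{eq:distortion}
|\ln G(y)-\ln G(y')|\le C\vartheta^j\quad\text{if }y_i=y_i'\text{ for }0\le i\le j.
\end{equation}
The return time $R=R(y_0)$ takes positive integer values with greatest common divisor one. The tower is $\cY=\{(y,l):0\le l<R(y_0)\}$, with the normalized product of $m$ and counting measure. The tower map is $(y,l)\mapsto(y,l+1)$, where $(y,R(y_0))$ means $(\sigma y,0)$. We require a measure preserving semiconjugacy $\Psi:\cY\to I$ such that $\dist(\Psi(y,l),\Psi(y',l))\le C\vartheta^j$ if $y_i=y_i'$ for $|i|\le j$.

Mixing Anosov diffeomorphisms and mixing Axiom A basic sets, with the equilibrium state of any H\"older potential, satisfy (Y) for every $p$: take the first return to one symbol in the Markov coding \cite{Bo}. The intermittent map equal to $x(1+(2x)^\varsigma)$ on $[0,\frac12]$ and to $2x-1$ on $(\frac12,1]$, with its absolutely continuous invariant measure, has $m(R>n)\le Cn^{-1/\varsigma}$ \cite{Y2}. It satisfies (Y) when $0<\varsigma<1/(8d+9)$.

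\begin{ass}[\em Regularity]\label{ass:reg}
Each $\pi_z$ is H\"older continuous, with some exponent $\alpha\in(0,1]$.
\end{ass}

\begin{ass}[\em Ellipticity]\label{ass:ell}
There are $z_*\in\Lambda$ and $\kappa>0$ such that $\omega_{x,n}(z_*)\ge\kappa$ almost surely, for all $x,n$.
\end{ass}

Let $\Lambda_0=\{z:\bE\,\omega_{0,0}(z)>0\}$ be the set of possible steps. If $\Lambda_0=\{z_*\}$, then $X_n=nz_*$; we exclude this trivial case.

Assumptions \ref{ass:dyn} and \ref{ass:reg} will be used only to verify the next property. Here $\tau^u$ is the translation by $u\in\bZ^{d+1}$.

\begin{ass}[\em Local Approximation]\label{ass:loc}
We have $\omega_u=\Phi(\tau^u\xi)$, where $\Phi$ is measurable and $\xi=(\xi_u)_{u\in\bZ^{d+1}}$ is i.i.d.\ with values in a standard Borel space. For some $\beta>8(d+1)$ and every $r$, there is a function $\Phi_r$ of $(\xi_u)_{|u|\le r}$ with
\[
\bE\|\Phi-\Phi_r\|\le Cr^{-\beta}.
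\]
\end{ass}

\begin{prop}\label{prop:coding}
Under Assumptions \ref{ass:dyn} and \ref{ass:reg}, the field \eqref{eq:det} has the same law as the restriction to $n\ge0$ of a field satisfying Assumption \ref{ass:loc}. One can take any $\beta$ in case {\rm(E)}, and any $\beta<p$ in case {\rm(Y)}.
\end{prop}

This is proved in Sections \ref{sec:coding} and \ref{sec:site}. Outside these two subsections we work under Assumptions \ref{ass:ell} and \ref{ass:loc}. We call $\xi$ the noise.

\subsection{The noise as seen from the particle}

At the price of doubling the error, we take for $\Phi_r$ the conditional expectation of $\Phi$ given $(\xi_u)_{|u|\le r}$. We choose a version that is everywhere a probability vector giving mass at least $\kappa$ to $z_*$. Set $\omega^r_u=\Phi_r(\tau^u\xi)$ and $\omega^\infty=\omega$. Let $\bP^r,\bE^r$ refer to the joint law of the noise and the walk in $\omega^r$.

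Walks in two environments $\omega',\omega''$ can be coupled optimally at each step until they separate. This gives
\begin{equation}\label{eq:compare}
\big\|P_{\omega'}(X_{[0,n]}\in\cdot)-P_{\omega''}(X_{[0,n]}\in\cdot)\big\|
\le E_{\omega'}\sum_{k<n}\|\omega'_{X_k,k}-\omega''_{X_k,k}\|.
\end{equation}
Summing over all accessible points we get, for $r\le r'\le\infty$,
\begin{equation}\label{eq:tv}
\bE\big\|P_{\omega^r}(X_{[0,n]}\in\cdot)-P_{\omega^{r'}}(X_{[0,n]}\in\cdot)\big\|\le Cn^{d+1}r^{-\beta}.
\end{equation}
We say that a walk is \emph{forced} at time $k$ if all its transition probabilities at that time are replaced by the point mass at $z_*$. The bound \eqref{eq:tv} remains true if both walks are forced on the same deterministic set of times.

Under $\bP^r$ the process
\[
\zeta_n=(\xi_{X_n+x,\,n+k})_{x\in\bZ^d,\ |k|\le r}
\]
is a Markov chain. From the state $\zeta$ one chooses $z$ with probability $\varphi_z(\zeta)=\Phi_r(\zeta)(z)$. One then translates by $z$, discards the oldest time layer and adds an independent new layer. If $A_z$ is the Markov operator of this second operation, the operator of the chain is
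\[
Sf=\sum_{z\in\Lambda}\varphi_z\,A_zf.
\]
Starting from a given $\zeta$ means fixing the noise at times $|k|\le r$ and keeping it i.i.d.\ at later times.

\begin{thm}\label{thm:mixing}
For all large $r$ the following hold, with constants independent of $r$.
\begin{enumerate}[(a)]
\item $S$ has a unique invariant probability $\mu_r$, and $|S^nf-\mu_r(f)|_\infty\le Ce^{-cn/r}|f|_\infty$ for all bounded measurable $f$ and all $n\ge0$.
\item The walks $X,X'$ started at the origin from any two states can be coupled so that $\sup_n|X_n-X_n'|$ has expectation at most $Cr$.
\end{enumerate}
\end{thm}

We prove this in Section \ref{sec:mix}.

\subsection{Annealed behavior}

Given $v\in\bR^d$, let $\hX^N\in\cC^0([0,1],\bR^d)$ be the linear interpolation of the values $\hX^N_{n/N}=N^{-1/2}(X_n-nv)$.

\begin{prop}\label{prop:annealed}
There are $v\in\bR^d$ and a matrix $\Sigma^2\ge0$ such that $\bE|N^{-1}X_N-v|^2\le CN^{-c}$, and $\hX^N$ converges in law under $\bP$ to the Brownian motion with covariance $\Sigma^2$. Moreover, $\la w,\Sigma^2w\ra=0$ if and only if $\la w,z-z_*\ra=0$ for all $z\in\Lambda_0$.
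\end{prop}

The proof occupies Section \ref{sec:annealed}.

\subsection{Main result: Quenched invariance principle}

\begin{thm}\label{thm:main}
Let $d\ge1$ and let Assumptions \ref{ass:ell} and \ref{ass:loc} hold. Take $v,\Sigma^2$ from Proposition \ref{prop:annealed}. Then, for almost every $\omega$,
\begin{enumerate}[(a)]
\item $N^{-1}X_N\to v$, $P_\omega$-almost surely;
\item $\hX^N$ converges in law under $P_\omega$ to the Brownian motion with covariance $\Sigma^2$.
\end{enumerate}
We have $\Sigma^2>0$ unless $\Lambda_0$ lies in an affine hyperplane. If Assumption \ref{ass:loc} holds for every $\beta$, then for each $\ve>0$ and each $1$-Lipschitz $F:\cC^0([0,1],\bR^d)\to\bR$,
\begin{equation}\label{eq:rate}
\Var\big(E_\omega F(\hX^N)\big)\le C_\ve N^{-\frac12+\ve}.
\end{equation}
\end{thm}

Together with Proposition \ref{prop:coding}, this gives the following.

\begin{cor}\label{cor:main}
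Under Assumptions \ref{ass:dyn}, \ref{ass:reg} and \ref{ass:ell}, statements {\rm(a)} and {\rm(b)} hold in the environment \eqref{eq:det} for $\mu^e$-almost every $\theta$, with the same criterion for $\Sigma^2>0$. The bound \eqref{eq:rate} holds in case {\rm(E)}, and whenever {\rm(Y)} holds for every $p$.
\end{cor}

\begin{proof}[\bfseries Proof of Theorem \ref{thm:main}]
We rely on the next estimate, proved in Section \ref{sec:quenched}.

\begin{lemma}\label{lem:var}
For all large $r$, all $N\ge r^3$ and all $1$-Lipschitz $F$,
\[
\Var\big(E_{\omega^r}F(\hX^N)\big)\le Cr^4N^{-\frac12}.
\]
\end{lemma}

Since $\beta>8(d+1)$, we can fix $\delta$ and choose $r=r(N)$ so that
\begin{equation}\label{eq:choice}
\frac{d+1}\beta<\delta<\frac18,\qquad N^\delta\le r<2N^\delta.
\end{equation}
For bounded Lipschitz $F$, Lemma \ref{lem:var} and \eqref{eq:tv} give
\[
\Var\big(E_\omega F(\hX^N)\big)\le C_F\big(N^{4\delta-\frac12}+N^{d+1-\delta\beta}\big)\le C_FN^{-c}.
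\]
This bound and the one in Proposition \ref{prop:annealed} are summable along $N_j=j^k$, if $k$ is large. By Chebyshev's inequality and the Borel--Cantelli lemma, almost surely
\[
N_j^{-1}X_{N_j}\to v,\qquad E_\omega F(\hX^{N_j})-\bE F(\hX^{N_j})\to0.
\]
Weak convergence on $\cC^0([0,1],\bR^d)$ is determined by countably many bounded Lipschitz functions. Hence Proposition \ref{prop:annealed} yields (a) and (b) along $N_j$. They extend to all $N$ because $N_{j-1}/N_j\to1$, the steps are bounded, and
\[
\hX^N_t=(N_j/N)^{1/2}\,\hX^{N_j}_{tN/N_j}\qquad\text{for }N_{j-1}<N\le N_j.
\]

Finally, if $F$ is $1$-Lipschitz, then $|F(\hX^N)-F(0)|\le C\sqrt N$. The variance is therefore at most $C(N^{4\delta-1/2}+N^{d+2-\delta\beta})$. Taking $\delta$ small and then $\beta$ large proves \eqref{eq:rate}.
\end{proof}

\begin{rem}
Corollary \ref{cor:main} contains the main theorem of \cite{DL1}. The hypothesis $\|\pi_z-a_z\|_{\cC^1}\le\ve a_z$ made there, with $\sum_za_z=1$ and $\ve<1$, implies Assumption \ref{ass:ell} and $\Lambda_0=\{z:a_z>0\}$. The ellipticity hypothesis of \cite{DL1} then prevents $\Lambda_0$ from lying in a hyperplane. The exponent $\frac12$ in \eqref{eq:rate} cannot be improved in general: for nondegenerate i.i.d.\ environments in $d=1$, $\Var(E_\omega X_N)$ has order $\sqrt N$ \cite{BRS}.
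\end{rem}

\begin{rem}
Let $\omega_{x,n}$ be a fixed local function, centered at $x$, of the time $n$ configuration of a supercritical contact process in its upper invariant state. Take the graphical construction as the noise. A point is occupied exactly when its dual process survives forever. Replace this event by survival for time $cr$ inside a box of radius $r/2$, with $c$ small. The error is exponentially small in $r$, by the finite speed of propagation and the exponential tail of finite extinction times \cite[Theorem I.2.30]{Li}. So Assumption \ref{ass:loc} holds for every $\beta$.
\end{rem}

\begin{rem}
In Theorem \ref{thm:main}, Assumption \ref{ass:ell} cannot be replaced by strict positivity of all the transition probabilities. Let $d=C_0=1$, and draw an arrow from each $u$ to $u+(\xi_u,1)$, where the $\xi_u$ are fair signs. The length $H_u$ of the longest arrow path ending at $u$ is almost surely finite, since the density of coalescing simple random walks tends to zero. Set $\omega_u(\xi_u)=1-2^{-H_u-2}$ and divide the remaining mass equally. Replacing $H_u$ by $\min(H_u,r)$ shows that Assumption \ref{ass:loc} holds for every $\beta$. Yet the walk follows the arrows forever with $P_\omega$-probability at least $\frac12$. The arrow path is a simple random walk determined by $\omega$, so (b) fails for every $v$ and $\Sigma^2$.
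\end{rem}

\section{Proofs: Environment}\label{sec:env}

\subsection{Sums along paths}

We begin with a version of the greedy lattice animal bound \cite{CGGK,Ma}, and include its short proof. Let $\cP_L$ be the family of sets $\{j_0,\dots,j_L\}\subset\bZ^{d+1}$ with $j_0=0$ and $|j_{i+1}-j_i|\le1$.

\begin{lemma}\label{lem:paths}
Let $(V_j)_{j\in\bZ^{d+1}}$ take values in $[0,1]$, with $\bE V_j\le q$ for some $q\in(0,1]$. Suppose that the variables indexed by any one coset of $k\bZ^{d+1}$ are independent. Then, for $L\ge1$,
\[
\bE\max_{U\in\cP_L}\sum_{j\in U}V_j\le C_kLq^{\frac1{d+1}}.
\]
\end{lemma}

\begin{proof}
Put $l=\lceil q^{-1/(d+1)}\rceil$. If $L\le l$, the sum over all $|j|\le L$ has mean at most $CLl^dq$, which is enough.

Let $L>l$ and tile $\bZ^{d+1}$ by cubes of side $l$. A path is contained in the union $W$ of the cubes containing $j_0,j_l,j_{2l},\dots$ and their neighbors. There are at most $e^{CL/l}$ such sets $W$, each with at most $CLl^d$ points. Set $b=k^{d+1}$. H\"older's inequality over the $b$ cosets, and the bound $e^x\le1+2x$ on $[0,1]$, give
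\[
\bE\exp\Big(b^{-1}\sum_{j\in W}V_j\Big)\le\exp\big(2b^{-1}q\,\#W\big).
\]
Summing over $W$ and applying Jensen's inequality, we obtain
\[
\bE\max_W\sum_{j\in W}V_j\le CbL/l+CLl^dq\le C_kLq^{\frac1{d+1}}.\qedhere
\]
\end{proof}

\subsection{Mixing as seen from the particle}\label{sec:mix}

\begin{proof}[\bfseries Proof of Theorem \ref{thm:mixing}]
Let $K$ be a power of $2$, to be chosen independently of $r$, and let $r\ge K$. Put
\[
J=\{t\in\bZ:4C_0r<t\le(4C_0+1)r\},\qquad n_r=7C_0r.
\]
Fix an initial state $\zeta$. Let $X$ be the walk in $\omega^r$ started from it, and write $\bE_\zeta$ for expectations. For each $t\in J$ we consider two other walks, both forced at the times $k$ with $|k-t|\le K$. At any other time $k$, the walk $X'$ uses $\omega^r$, while $X''$ uses $\omega^{s(k)}$. Here $s(k)\ge K$ is the largest power of $2$ such that $s(k)\le r$ and $s(k)<|k-t|$. Let $\nu'_{t,\zeta}$ and $\nu''_t$ be the laws of the states seen from $X'$ and $X''$ at time $n_r$. By Assumption \ref{ass:ell},
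\begin{equation}\label{eq:minor}
S^{n_r}(\zeta,\cdot)\ge\kappa^{2K+1}\nu'_{t,\zeta}.
\end{equation}

The law $\nu_t''$ does not depend on $\zeta$. Indeed, before the forced interval $X''$ reads only noise at times less than $t$. So the noise at times greater than $t$, recentered at $X''_{t+K+1}$, is i.i.d. The later steps read only this noise. The state at time $n_r$ is also made of this noise, because $n_r-r>t$.

Next we show that $e_t(\zeta)=\|\nu'_{t,\zeta}-\nu''_t\|$ is small on average over $t$. Let $D^s_u=\|\omega_u^{2s}-\omega_u^s\|$. If $s(k)\le s<r$, then $|k-t|\le2s$. Thus \eqref{eq:compare} and the triangle inequality give
\begin{equation}\label{eq:et}
e_t(\zeta)\le\sum_{K\le s<r}\bE_\zeta\sum_{|k-t|\le2s}D^s_{X'_k,k}.
\end{equation}

Fix $s$ with $K\le s<r$, and consider the cubes $B_j=sj+(0,s]^{d+1}$. If the times of $B_j$ belong to $J$, set
\[
V_j=\max\{D_u^s:\dist(u,B_j)\le3C_0s\}.
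\]
Otherwise set $V_j=0$. The variable $V_j$ depends on the noise within distance $5C_0s\le\frac52C_0r$ of $B_j$, and hence only on times greater than $r$. So the law of $(V_j)$ is unaffected by $\zeta$. By Assumption \ref{ass:loc}, Lemma \ref{lem:paths} applies with $q=\min(1,Cs^{d+1-\beta})$ and the cosets of $(10C_0+2)\bZ^{d+1}$.

All the points $(X'_k,k)$ in the inner sum of \eqref{eq:et} lie within distance $3C_0s$ of $(X'_{t-K},t)$. Moreover, $(\xi,X'_{t-K})$ has the same law as $(\xi,X_{t-K})$. The expectation of that sum is therefore at most $5s\,\bE_\zeta V_{j(t)}$, where $B_{j(t)}$ is the cube containing $(X_{t-K},t)$.

Each index occurs at most $s$ times among the $j(t)$, $t\in J$. These indices occupy $r/s$ consecutive time layers and are within distance $Cr/s$ of the origin. Those in the same or in adjacent layers are at bounded distance from one another. So they are contained in a member of $\cP_L$ with $L\le Cr/s$, and Lemma \ref{lem:paths} gives
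\[
\frac1r\sum_{t\in J}e_t(\zeta)\le\sum_{K\le s<r}\frac{5s^2}r\cdot\frac{Cr}s\,s^{1-\frac\beta{d+1}}\le CK^{2-\frac\beta{d+1}}.
\]
The constant does not depend on $K$, $r$ or $\zeta$. Fix $K$ so that the right side is at most $\frac14$.

Given $\zeta$ and $\zeta'$, there is now a $t\in J$ with $e_t(\zeta)+e_t(\zeta')\le\frac12$. Then $\|\nu'_{t,\zeta}-\nu'_{t,\zeta'}\|\le\frac12$, and \eqref{eq:minor} implies
\[
\|S^{n_r}(\zeta,\cdot)-S^{n_r}(\zeta',\cdot)\|\le1-\tfrac12\kappa^{2K+1}.
\]
Thus $S^{n_r}$ contracts the total variation distance between probability measures by a fixed factor, which proves (a).

For (b), couple the two states optimally at successive multiples of $n_r$, and fill in the intermediate steps with their conditional laws. Once the states agree, use identical steps. The number of rounds has bounded mean, and each round adds at most $2C_0n_r$ to the distance between the walks.
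\end{proof}

\subsection{Coding by independent variables}\label{sec:coding}

Weak Bernoulli processes are functions of independent variables \cite{FO}, and quantitative representations of this kind have been used for Young towers, see \cite{CDKM}. The following criterion handles both cases of Assumption \ref{ass:dyn}.

\begin{lemma}\label{lem:coding}
Let $(a_n)_{n\in\bZ}$ be a stationary process on a countable alphabet, with law $P$ and expectation $E$. Suppose that, for some $p>0$ and all $n,k\ge1$,
\begin{align}
E\big\|P(a_{[k,\infty)}\in\cdot\mid a_{[-n,0)})-P(a_{[k,\infty)}\in\cdot)\big\|&\le Ck^{-p},\label{eq:wb}\\
E\big\|P(a_{[k,\infty)}\in\cdot\mid a_{[-n,k)})-P(a_{[k,\infty)}\in\cdot\mid a_{[0,k)})\big\|&\le Ck^{-p}.\label{eq:am}
\end{align}
Then $a$ can be realized as a shift equivariant function of an i.i.d.\ sequence $(\xi_n)$ with the following property. For each $\ve>0$ and $k\ge1$, the word $a_{[-k,k]}$ agrees with a function of $(\xi_n)_{|n|\le k^{1+\ve}}$ outside an event of probability at most $C_\ve k^{-p}$.
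\end{lemma}

\begin{proof}
We construct approximations at the scales $L_j=10^j$, $j\ge1$. The variable $\xi_n$ consists of countably many independent uniform variables, and each operation below uses its own.

\emph{Markers.} At level $j$, select each integer independently with probability $1/L_j$. Retain the selected points that have no other selected point within distance $2L_j$. Starting from each retained point, mark every $2L_j$-th integer, as long as the next retained point is at least $2L_j$ away. Consecutive markers are then at a distance in $[2L_j,4L_j)$.

With probability at least $c$, an interval of length $5L_j$ contains exactly one selected point, located in its middle fifth. Such a point is retained. Hence the markers in an interval are determined by the selections in its $l$-neighborhood, outside an event of probability $Ce^{-cl/L_j}$. We condition on the markers of all levels until the last paragraph of the proof.

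\emph{Approximate laws.} Call \emph{blocks} the intervals $I_i$ of length $L_j$ starting at the markers. Call \emph{gaps} the intervals $J_i$ between $I_i$ and $I_{i+1}$. Define a law $P_j$ as follows. The words on the blocks are independent, each with its $P$-law. Given these words, the gaps are filled independently according to $P(a_{J_i}\in\cdot\mid a_{I_i},a_{I_{i+1}})$.\footnote{If the conditioning event is null, fill the gap with a fixed symbol.}

Compare the conditional laws of $a_{J_i\cup I_{i+1}}$, given the word from $I_0$ to $I_i$, under $P$ and $P_j$. By \eqref{eq:am}, conditioning only on $a_{I_i}$ changes the first law by $CL_j^{-p}$ in $P$-mean. By \eqref{eq:wb}, making $a_{I_{i+1}}$ independent of $a_{I_i}$ costs another $CL_j^{-p}$ and produces the second law. Summing over $i$,
\begin{equation}\label{eq:window}
\|P_j(a_W\in\cdot)-P(a_W\in\cdot)\|\le CL_j^{-p}\quad\text{for intervals $W$ of length at most }50L_j.
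\end{equation}

\emph{Passing to the next level.} Let $a^j$ have law $P_j$, and let $I_i,J_i$ now denote the blocks and gaps of level $j+1$. Each $J_i$ contains two blocks of level $j$, so the words $a^j_{I_i}$ are independent. Each $I_i$ contains a block of level $j$, and under $P_j$ the two sides of such a block are independent given its word. So, given all the $a^j_{I_i}$, the words $a^j_{J_i}$ are independent, with laws $P_j(a_{J_i}\in\cdot\mid a_{I_i},a_{I_{i+1}})$.

First modify the words $a^j_{I_i}$ independently, by optimal couplings, so that they acquire their $P$-laws. Then modify the words $a^j_{J_i}$ independently. For each of them, use an optimal coupling of the conditional law just described with the conditional $P$-law given the two new adjacent words. The result $a^{j+1}$ has exactly the law $P_{j+1}$.

By \eqref{eq:window}, a given block changes with probability at most $CL_j^{-p}$. The $P_j$-mean distance between the two gap kernels, evaluated at the same adjacent words, is at most twice the distance between $P_j$ and $P$ on $I_i\cup J_i\cup I_{i+1}$. So a given gap also changes with probability at most $CL_j^{-p}$.

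\emph{The limit.} Sample $a^1$ with law $P_1$ and iterate. For each block or gap, use the noise at its left endpoint, so that the construction commutes with the shift. By the Borel--Cantelli lemma each symbol is eventually constant, and by \eqref{eq:window} the limit $a$ has law $P$.

Given $k$, take the least $j$ with $L_j\ge k$. At each level $j'\ge j$, the interval $[-k,k]$ meets a bounded number of blocks and gaps. Thus $a=a^j$ on $[-k,k]$ outside an event of probability $Ck^{-p}$. The word $a^j_{[-k,k]}$ is determined by the noise in $[-Ck,Ck]$ and the markers of levels at most $j$ in that interval. For large $k$ these markers are determined by $(\xi_n)_{|n|\le k^{1+\ve}}$, outside an event of probability $Cje^{-ck^\ve}$.
\end{proof}

\subsection{The site dynamics}\label{sec:site}

\begin{proof}[\bfseries Proof of Proposition \ref{prop:coding}]
Let $p$ be as in (Y), or arbitrary in case (E). We shall find a process $a$ satisfying \eqref{eq:wb} and \eqref{eq:am}, and a map $\Psi$ such that $(\Psi(\sigma^na))_{n\ge0}$ is distributed as an orbit of $T$ under $\mu_0$. We shall also find functions $\Psi_k$ of $a_{[-k,k]}$ with
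\begin{equation}\label{eq:psi}
E\big(\dist(\Psi,\Psi_k)^\alpha\big)\le Ck^{-p}.
\end{equation}
This suffices. Indeed, apply Lemma \ref{lem:coding} independently at each $x\in\bZ^d$, with the noise $(\xi_{x,n})_n$, and substitute the resulting orbits in \eqref{eq:det}. With $k=\lfloor r^{1/(1+\ve)}\rfloor$, Assumption \ref{ass:reg} and \eqref{eq:psi} give Assumption \ref{ass:loc} with $\beta=p/(1+\ve)$.

\emph{Case {\rm(E)}.} Let $\cZ_n$ be the partition into the domains of the branches of $T^n$. Let $a$ be the stationary two-sided extension of the itinerary with respect to $\cZ_1$, and let $\Psi(a)$ be the point with itinerary $a_{[0,\infty)}$. Elements of $\cZ_k$ have length at most $\lambda^{-k}$, which gives \eqref{eq:psi}.

Write $\cL$ for the transfer operator, and $\var f$ for the variation of $f$ extended by zero to $\bR$. We use the classical spectral gap \cite{HK,Ba}: $\mu_0$ has a density $h$ of bounded variation, and
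\begin{equation}\label{eq:gap}
\Big|\cL^kf-h\int f\Big|_{L^1}\le Ce^{-ck}\var f.
\end{equation}
Fix $i$ with $\lambda^i>2$. The Lasota--Yorke inequality holds branch by branch:\footnote{The term of $Z$ equals $\var(1_Zu)$, where $u=f/|(T^i)'|$. This is at most $2\var_Zu+2|Z|^{-1}\int_Z|u|$, where $\var_Z$ is the variation in the interior of $Z$. Finally, $\var_Zu\le\lambda^{-i}\var_Zf+C\int_Z|f|$.}
\[
\sum_{Z\in\cZ_i}\var\cL^i(1_Zf)\le2\lambda^{-i}\var f+C|f|_{L^1}.
\]
The left sides of \eqref{eq:wb} and \eqref{eq:am} are nondecreasing in $n$, so we may take $n$ to be a multiple of $i$. For $Z\in\cZ_n$ put $f_Z=\cL^n(1_Zh)$. Then $\sum_Zf_Z=h$, and iterating the last inequality gives $\sum_Z\var f_Z\le C$.

The joint law of the past word $a_{[-n,0)}=Z$ and the present point is $f_Z(x)\,dx$. So \eqref{eq:wb} follows by applying \eqref{eq:gap} to each $f_Z$. For \eqref{eq:am}, let a bar denote the Lebesgue average on $W\in\cZ_k$, and omit those $W$ with $\bar h=0$. The left side of \eqref{eq:am} is at most
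\[
\sum_{Z,W}\int_W\Big|f_Z-\frac{\bar f_Z}{\bar h}h\Big|
\le\sum_{Z,W}\int_W|f_Z-\bar f_Z|+\sum_W\int_W|h-\bar h|\le C\lambda^{-k}.
\]

\emph{Case {\rm(Y)}.} Let $a_n$ be the pair $(y_0,l)$ read from the $n$-th iterate of a point of $\cY$. The sequence $a$ determines that point, so $\Psi$ is a function of $a$. Let $N_k^\pm$ count the passages from one column to the next during $k$ forward, respectively backward, iterates.

The present column has height greater than $k/2$ with probability at most $Ck^{-p}$. By \eqref{eq:distortion}, the law of any $y_i$, $i\ne0$, given $y_0$ is at most $C$ times its $m$-law. Hence
\[
P(N_k^\pm<j)\le Ck^{-p}+Cj(k/j)^{-p-1}.
\]
Taking $j=1+\lceil\ln^2k\rceil$ gives $E\,\vartheta^{\alpha N_k^\pm}\le Ck^{-p}$, and \eqref{eq:psi} follows.

Conditioning on a finite word of $a$ that ends at the present amounts to fixing $l$ and $y_{-j},\dots,y_0$, for some $j$. The conditional law of $(y_1,y_2,\dots)$ then has a density with respect to $m$ proportional to $\prod_{i=0}^jG(\sigma^{-i}y)$. By \eqref{eq:distortion}, fixing further symbols in the past changes this density by a factor between $e^{-C\vartheta^j}$ and $e^{C\vartheta^j}$. The left side of \eqref{eq:am} is thus at most $CE\,\vartheta^{N^+_{k-1}}\le Ck^{-p}$.

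Again by \eqref{eq:distortion}, these densities are uniformly bounded and uniformly Lipschitz in the symbolic metric with parameter $\vartheta$. Now use Young's theorem \cite[Theorem 2]{Y2}: a probability with such a density on the base of the one-sided tower is, after $k$ iterates, within $Ck^{-p}$ of the invariant measure in total variation.\footnote{The constant is uniform on bounded sets of Lipschitz densities, by the uniform boundedness principle; see also \cite{KKM}.} The next visit to the base occurs within time $k/2$, outside an event of probability $Ck^{-p}$. This proves \eqref{eq:wb}.
\end{proof}

\section{Annealed Invariance Principle}\label{sec:annealed}

In this section we prove Proposition \ref{prop:annealed}.

\subsection{Martingale approximation}

For large $r$ define
\[
g=\sum_zz\varphi_z,\qquad v_r=\mu_r(g),\qquad\chi=\sum_{n\ge0}(S^ng-v_r).
\]
Theorem \ref{thm:mixing} gives $|\chi|_\infty\le Cr$, and $\chi-S\chi=g-v_r$. Therefore
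\begin{equation}\label{eq:mart}
M_n=X_n-nv_r+\chi(\zeta_n)-\chi(\zeta_0)
\end{equation}
is a $\bP^r$-martingale with increments bounded by $Cr$. The filtration is generated by $X_{[0,n]}$ and the noise up to time $n+r$. The conditional covariance of $M_{n+1}-M_n$ has the form $\Gamma(\zeta_n)$, with $|\Gamma|_\infty\le Cr^2$. Set $\Sigma_r^2=\mu_r(\Gamma)$. Summing the bound in Theorem \ref{thm:mixing}(a) yields
\begin{equation}\label{eq:bracket}
\big|\bE^r(M_n\otimes M_n)-n\Sigma^2_r\big|\le Cr^3,\qquad
\bE^r\Big|\sum_{k<n}\Gamma(\zeta_k)-n\Sigma_r^2\Big|^2\le Cr^5n.
\end{equation}

\begin{lemma}\label{lem:limits}
The limits $v=\lim v_r$ and $\Sigma^2=\lim\Sigma_r^2$ exist, and $|v_r-v|\le Cr^{2(d+1)-\beta}$.
\end{lemma}

\begin{proof}
Let $r'\in\{r,2r\}$. For $n=r^2$ we have $\bE^{r'}\Delta_n=v_{r'}+\cO(e^{-cr})$. So \eqref{eq:tv} gives $|v_{2r}-v_r|\le Cr^{2(d+1)-\beta}$.

For $n=r^5$, we use \eqref{eq:mart}, \eqref{eq:bracket} and $\bE^{r'}|M_n|^2\le Cr^2n$ to get
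\[
n^{-1}\Cov_{\bP^{r'}}(X_n)=\Sigma^2_{r'}+\cO(r^3n^{-1}+r^2n^{-1/2})=\Sigma_{r'}^2+\cO(r^{-1/2}).
\]
By \eqref{eq:tv}, it follows that $|\Sigma^2_{2r}-\Sigma^2_r|\le Cr^{-1/2}+Cr^{5(d+2)-\beta}\le Cr^{-1/2}$. Both bounds can be summed over the powers of $2$.
\end{proof}

Now choose $r=r(N)$ as in \eqref{eq:choice}. Then
\[
\sqrt N\,|v_r-v|\le CN^{\frac12+2\delta(d+1)-\delta\beta}\le CN^{\frac12-\frac34(d+1)}\le CN^{-1}.
\]
So $\hX^N_t-N^{-1/2}M_{\lfloor tN\rfloor}$ tends to zero uniformly. The increments of $N^{-1/2}M_n$ also tend to zero uniformly. Since $r^5/N\to0$, \eqref{eq:bracket} shows that their conditional covariances, summed up to time $tN$, converge in probability to $t\Sigma^2$. These are the hypotheses of the functional CLT for martingale arrays \cite[Theorem 7.1.4]{EK}. Hence $\hX^N$ converges under $\bP^{r(N)}$ to the Brownian motion with covariance $\Sigma^2$. Also, $\bE^r|X_N-Nv|^2\le CN$ by \eqref{eq:bracket}.

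By \eqref{eq:tv}, the laws of $X_{[0,N]}$ under $\bP$ and $\bP^{r(N)}$ are within $CN^{d+1-\delta\beta}\le CN^{-c}$ of each other. This proves the first two assertions of Proposition \ref{prop:annealed}.

\subsection{The variance produced by the steps}

Fix $w\in\bR^d$. If $\la w,z-z_*\ra=0$ on $\Lambda_0$, then $\la w,X_n\ra$ is deterministic and $\la w,\Sigma^2w\ra=0$. For the converse we prove a stronger fact, which will be needed again in Section \ref{sec:two}. Write $\chi_w=\la w,\chi\ra$ and
\begin{equation}\label{eq:gamma}
h_z=\la w,z-v_r\ra+A_z\chi_w-\chi_w,\qquad\gamma=\sum_z\varphi_zh_z^2.
\end{equation}
Thus $h_z(\zeta_n)$ is the mean of $\la w,M_{n+1}-M_n\ra$ given the past and $\Delta_n=z$. In particular $\gamma\le\la w,\Gamma w\ra$. So the next lemma completes the proof of Proposition \ref{prop:annealed}.

\begin{lemma}\label{lem:nondeg}
If $\la w,z-z_*\ra\ne0$ for some $z\in\Lambda_0$, then $\liminf_{r\to\infty}\mu_r(\gamma)>0$.
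\end{lemma}

\begin{proof}
Normalize $|w|=1$. Let $V$ be the mean, over the environment, of the variance of $\la w,z\ra$ when $z$ has law $\omega_{0,0}$. By the hypothesis and Assumption \ref{ass:ell}, $V>0$.

We measure the effect of one free step placed between two forced stretches. Fix a large $s$, and put $K=2s+1$, $A=A_{z_*}$ and $b_z=\la w,z-g\ra$. Note that $\sum_z\varphi_zb_z=0$. For $r\ge s$ let
\[
\rho_r=\mu_r\Big(A^K\Big[\sum_z\varphi_zb_z\big(\la w,z\ra+A_zA^K\chi_w\big)\Big]\Big),
\]
where all the operators and functions refer to the range $r$.

For $r=s$, the operator $A^K$ renews every layer of the state. It therefore maps each function to its mean under the i.i.d.\ law. Consequently $\rho_s$ is the mean variance of $\la w,z\ra$ under $\omega^s_{0,0}$. The variance is a concave function of the law, so $\rho_s\ge V$.

Let $r\ge s$, $r'\in\{r,2r\}$, $n=r^2$ and $t=n+K\le4r^2$. In $\rho_{r'}$, replace $\mu_{r'}$ by the law of $\zeta_n$, and truncate the series defining $\chi$ after $n$ terms. By Theorem \ref{thm:mixing}, the error is at most $Cre^{-cr}$. The resulting quantity is the expectation of
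\[
b_{\Delta_t}(\zeta_t)\,\la w,X_{2t+1}-X_t\ra
\]
for the walk in $\omega^{r'}$ forced at the times $k$ with $1\le|k-t|\le K$. Here deterministic contributions to the displacement cancel, since $b_{\Delta_t}(\zeta_t)$ has mean zero.

Couple the walks with $r'=r$ and $r'=2r$ in the same noise, using \eqref{eq:tv}. When the paths agree, the two factors $b$ differ by at most $C\|\omega^{2r}_{X_t,t}-\omega^r_{X_t,t}\|$, whose mean is at most $Ct^dr^{-\beta}$. Hence
\[
|\rho_{2r}-\rho_r|\le Cre^{-cr}+Ct^{d+2}r^{-\beta}\le C/r,
\]
with $C$ independent of $s$. We can thus fix $s$ so large that $\rho_r\ge V/2$ for all $r\ge s$.

It remains to bound $\rho_r$ in terms of $\mu_r(\gamma)$. Set $H=\sum_{k<K}A^kh_{z_*}$. By \eqref{eq:gamma}, $A^K\chi_w=\chi_w+H-K\la w,z_*-v_r\ra$. Terms independent of $z$ do not contribute to $\rho_r$, so
\[
\rho_r=\mu_r\Big(A^K\Big[\sum_z\varphi_zb_z(h_z+A_zH)\Big]\Big).
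\]
For $f\ge0$ we have $Af\le\kappa^{-1}Sf$, whence $\mu_r(A^kf)\le\kappa^{-k}\mu_r(f)$. Also $\kappa|h_{z_*}|\le\sum_z\varphi_z|h_z|\le\sqrt\gamma$. It follows that
\[
V/2\le\rho_r\le C\kappa^{-K}\big(\mu_r(\sqrt\gamma)+\mu_r(|H|)\big)\le C_K\,\mu_r(\gamma)^{1/2}.\qedhere
\]
\end{proof}

\section{Proofs: From the quenched variance to two walks}\label{sec:quenched}

Let $X,Y$ be two walks in the same environment $\omega^r$, started at the origin and independent given the noise. Write $\bP^{r,2},\bE^{r,2}$ for their joint law with the noise and its expectation. The following is proved in Section \ref{sec:two}.

\begin{lemma}\label{lem:enc}
For all large $r$ and all $N\ge r^3$,
\[
\sum_{n\le N}\bP^{r,2}(|X_n-Y_n|\le r^3)\le Cr^3\sqrt N.
\]
\end{lemma}

\begin{proof}[\bfseries Proof of Lemma \ref{lem:var}]
The variable $Q=E_{\omega^r}F(\hX^N)$ depends on finitely many $\xi_u$. Let $Q_k$ be its conditional expectation given the noise up to time $(k+1)r$. Then
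\begin{equation}\label{eq:doob}
\Var Q=\Var Q_0+\sum_{k=1}^{\lceil N/r\rceil}\bE(Q_k-Q_{k-1})^2.
\end{equation}
Since $Q_0$ is the mean of $F(\hX^N)$ for the chain started from $\zeta_0$, Theorem \ref{thm:mixing}(b) gives $\Var Q_0\le Cr^2/N$.

Fix $k\ge1$ and tile $\bZ^d$ by cubes $B$ of side $r$. Let $Q_k^B$ be obtained from $Q_k$ by resampling the noise in $B\times(kr,(k+1)r]$. The Efron--Stein inequality, applied conditionally on the noise up to time $kr$, gives
\[
\bE(Q_k-Q_{k-1})^2\le\frac12\sum_B\bE(Q_k-Q_k^B)^2.
\]

Both $Q_k$ and $Q_k^B$ are means of $F(\hX^N)$ for a walk whose noise is fixed up to time $(k+1)r$ and i.i.d.\ afterwards. The resampling affects the transition probabilities only within distance $r$ of $B$, and only at times in $((k-1)r,(k+2)r]$. So we can let the two walks coincide up to $t_k=(k-1)r$. Let $B^+$ be the $4C_0r$-neighborhood of $B$. If $X_{t_k}\notin B^+$, the affected points are inaccessible, and the walks can be kept together forever. Otherwise, run them independently until time $kr$. From then on each state evolves by $S$, and we use the coupling of Theorem \ref{thm:mixing}(b). This shows that
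\[
|Q_k-Q_k^B|\le CrN^{-1/2}P_{\omega^r}(X_{t_k}\in B^+).
\]

The sets $B^+$ have diameter at most $Cr$ and bounded overlap. Squaring and summing over $B$ we get, for large $r$,
\[
\begin{split}
\bE(Q_k-Q_{k-1})^2&\le\frac{Cr^2}N\,\bP^{r,2}(|X_{t_k}-Y_{t_k}|\le Cr)\\
&\le\frac{Cr}N\sum_{t_k\le n<t_k+r}\bP^{r,2}(|X_n-Y_n|\le r^3).
\end{split}
\]
Insert this in \eqref{eq:doob} and apply Lemma \ref{lem:enc} with $2N$ in place of $N$. The result is $\Var Q\le Cr^4N^{-1/2}$.
\end{proof}

\section{Close encounters of two walks}\label{sec:two}

The difference of the two walks is a martingale up to an error $\cO(r)$, even when they are close to each other. We bound its local time by a discrete form of Tanaka's argument.

\begin{proof}[\bfseries Proof of Lemma \ref{lem:enc}]
Since $\Lambda_0\ne\{z_*\}$, we can fix a vector $w$ to which Lemma \ref{lem:nondeg} applies. Let $\cF_n$ be generated by $X_{[0,n]}$, $Y_{[0,n]}$ and the noise up to time $n+r$. Given $\cF_n$, the next step of $X$, the next step of $Y$ and the next layer of noise are independent. So each of the states $\zeta^X_n,\zeta^Y_n$ is a Markov chain with operator $S$ in this filtration. The corresponding processes $M^X,M^Y$ of \eqref{eq:mart} are $\cF_n$-martingales. Put
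\[
Z_n=\la w,M^X_n-M_n^Y\ra=\la w,X_n-Y_n\ra+\cO(r).
\]
The increments of $Z$ are bounded by $Cr$. By \eqref{eq:bracket} and Lemma \ref{lem:limits}, $\bE^{r,2}Z_n^2\le C(n+r^3)$. Given $\cF_n$ and $X_{n+1}-X_n=z$, the mean of $Z_{n+1}-Z_n$ is $h_z(\zeta_n^X)$. Hence
\begin{equation}\label{eq:lower}
\bE^{r,2}\big((Z_{n+1}-Z_n)^2\mid\cF_n\big)\ge\gamma(\zeta^X_n).
\end{equation}

We have $|\gamma|_\infty\le Cr^2$, and $\mu_r(\gamma)\ge c$ for large $r$ by Lemma \ref{lem:nondeg}. Take $l=C_1r^3$, where $C_1$ is a sufficiently large integer independent of $r$. Then Theorem \ref{thm:mixing} gives, at every state,
\begin{equation}\label{eq:accumulate}
\sum_{j<l}S^j\gamma\ge l\mu_r(\gamma)-Cr^3\ge cl.
\end{equation}

Let $\mathcal E_n=\{|X_n-Y_n|\le r^3\}$. Choose $L=C_2l$, with $C_2$ so large that the increments of $Z$ are at most $L$, and that $|Z_k|\le L$ for $n\le k\le n+l$ on $\mathcal E_n$. The function $\psi(x)=\sqrt{L^2+x^2}$ is convex, and $\psi''\ge c/L$ on $[-2L,2L]$. By Taylor's formula and \eqref{eq:lower},
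\[
\bE^{r,2}\big(\psi(Z_{k+1})-\psi(Z_k)\mid\cF_k\big)\ge\frac cL\,\gamma(\zeta_k^X)\,1_{\{|Z_k|\le L\}}.
\]
In particular, $u_n=\bE^{r,2}\psi(Z_n)$ is nondecreasing. Sum over $n\le k<n+l$, restrict the right side to $\mathcal E_n\in\cF_n$, and use \eqref{eq:accumulate}. This gives
\[
u_{n+l}-u_n\ge c\,\bP^{r,2}(\mathcal E_n).
\]
When we sum over $n\le N$, each increment of $u$ is counted at most $l$ times. Since $\psi(x)-\psi(0)\le|x|$ and $N\ge r^3$, we conclude that
\[
\sum_{n\le N}\bP^{r,2}(\mathcal E_n)\le Cl\,(u_{N+l}-u_0)\le Cl\,\bE^{r,2}|Z_{N+l}|\le Cr^3\sqrt N.\qedhere
\]
\end{proof}

\end{document}
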